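# Deterministic equivalent of the Conjugate Kernel for arbitrary data and activation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic spectrum of the Conjugate Kernel of a random multi-layer neural network of linear width, for any samples of bounded norm and any Lipschitz activations, with or without biases. The samples need not be approximately orthogonal and the activations need not be centered. The log-determinant obeys a minimization principle. Its minimizer solves a forward-backward system of equations and yields a deterministic equivalent of the resolvent. The known recursion by free convolutions is a special case, and it fails for ReLU networks from the second layer on. We deduce that, at the edge of chaos and at large depth, the top of the spectrum follows an explicit universal law in which the $k$-th eigenvalue decays like $k^{-2}$.

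## 1. Introduction

A feed-forward neural network turns each of its $n$ input samples into a vector of features, and its predictions are linear in these features. Their Gram matrix is the Conjugate Kernel, whose eigenvalues set the speed at which the last layer can be trained. For random weights and infinite width, this matrix is deterministic and is given by an entry-wise recursion. When the width is comparable to $n$, each entry remains close to its infinite-width value but the spectrum does not.

For one layer and independent data entries, the limiting spectrum was found in [PW17], [BP21] and related to free convolution in [Péc19]. One layer with data of bounded spectral norm was treated in [LLC18], and one layer with biases in [ALP22], [PS21]. For several layers, Fan and Wang [FW20] proved that the limiting distributions satisfy
$$\chi_\ell=\mathrm{MP}(\gamma_\ell)\boxtimes(\mathfrak a_\ell+\mathfrak b_\ell\chi_{\ell-1}).\tag{1.1}$$
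Chouard [Cho23], whose article is our starting point, extended this to Lipschitz activations and gave quantitative equivalents of the resolvent; see also [SCDL23]. Later works address outliers [WWF24], [CWKM26], and local laws for matrices whose rows have concentrated quadratic forms [FMPW26], [MM26].

To our knowledge, all multi-layer results rest on two hypotheses: the samples are approximately orthogonal, and the activations are Gaussian centered. Both exclude the usual situation. Natural data have principal components that carry a fixed share of the variance, and these are removed from CIFAR-10 in the experiments of [FW20]. Moreover a ReLU layer, or a bias shared by the samples, creates correlations of order one even when the input is white.

Our main result, Theorem 6.2, removes both hypotheses. The only assumption left on the data is a bound on the norm of each sample. The input dimension is arbitrary, and the samples may be clustered, strongly correlated or repeated. The equivalent is described by a finite-horizon control problem in which the layers play the role of time. For approximately orthogonal data, restricting this problem to constant controls gives exactly (1.1), and constant controls are not optimal for ReLU networks (Corollary 7.3).

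Our second result, Theorem 8.2, concerns large depth. At the edge of chaos [SGGS17], which includes the standard initialization of ReLU networks, the control problem has an explicitly solvable continuum limit. For weakly correlated inputs the infinite-width kernel has a flat bulk. At linear width we find instead a universal law with $\lambda_k\propto k^{-2}$. This power law is created by the network, whereas the one studied in [PXZ26] is inherited from the data. Large-depth spectral laws were previously obtained for Jacobians [PSG18] and for linear networks [LDNR26].

The proof splits the input of each neuron into a coherent part of nearly low rank and an incoherent part of small spectral norm. Given the coherent part, the layer responds linearly to the fluctuations of the incoherent one. For a single layer, conditioning on a bias or on a spike appears in [ALP22] and [DPC+24]. We show that such a splitting always exists and propagates through the layers. We then remove the neurons one at a time, in the spirit of the adaptive interpolation of Barbier and Macris [BM19]. This requires no stability estimate for the limiting equations.

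Our equivalent holds in normalized trace norm, in the spirit of [HLN07], with a rate that is logarithmic for the worst data. It does not replace the spectral-norm estimates that [Cho23] obtains under stronger hypotheses. In Theorem 8.2 the depth tends to infinity after $n$.

### 1.1. Overview of the article

Section 2 collects the tools. Section 3 introduces the model and the splitting. Section 4 isolates the incoherent part of the network and linearizes its covariance. Section 5 treats one layer, and Section 6 proves the main theorem. Section 7 reduces the equations to scalar ones for samples of equal norm. Section 8 studies large depth.

### 1.2. General notations and definitions

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the spectral, Frobenius and trace norms. Recall that $\|S\|_1\le\sqrt{\operatorname{rank}S}\,\|S\|_F$. The semi-definite order is $\preceq$, the Hadamard product is $\circ$, and $\mathbf 1$ is the vector of ones. The empirical spectral distribution of $S$ is $\mu_S$. A standard Gaussian variable is denoted by $\mathcal N$, the Marčenko-Pastur law by $\mathrm{MP}(\gamma)$, and the image of $\mu$ under $x\mapsto a+bx$ by $a+b\mu$.

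The constants $C,c>0$ depend only on the numbers $L,\kappa$ of Assumptions 3.1, and on the parameters $\lambda,z,p$ when these are present. We write $\xi=O_*(a)$ if $\|\xi\|_{L^p}\le Ca$ for each $p<\infty$. This notation is stable under finite sums and products.

## 2. Technical tools

### 2.1. Matrix inequalities

For a positive definite matrix $q$, or a positive number, let
$$J(q)=\operatorname{Tr}(q-I)-\log\det q .$$
This function is convex and non-negative.

**Lemma 2.1.** *Let $S,S',T\succeq0$ and $H\succeq\lambda I$ with $\lambda>0$.*

1. *$\|S^{1/2}-S'^{1/2}\|_F^2\le\|S-S'\|_1$.*
2. *$\|yy^\top-y'y'^\top\|_1\le|y-y'|(|y|+|y'|)$. For an orthogonal projection $\Pi$, $\|S-\Pi S\Pi\|_1^2\le4\operatorname{Tr}S\cdot\operatorname{Tr}((I-\Pi)S)$.*
3. *The map $T\mapsto\log\det(I+T)$ is concave and $1$-Lipschitz for $\|\cdot\|_1$. Its second derivative in a direction $U$ is at least $-\|U\|_F^2$. In particular, for random $T$,*
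$$0\le\log\det(I+\mathbb ET)-\mathbb E\log\det(I+T)\le\tfrac12\mathbb E\|T-\mathbb ET\|_F^2 .$$
4. *$\log\det(I+T)=\min_{0\prec q\preceq I}\{\operatorname{Tr}(qT)+J(q)\}$, and the only minimizer is $(I+T)^{-1}$. Also $J(U^\top qU)\le J(q)$ whenever $U^\top U=I$.*
5. *The maps $Y\mapsto(H+Y^\top Y)^{-1}$ and $Y\mapsto(Y^\top Y-z)^{-1}$, $z\notin\mathbb R^+$, are $C$-Lipschitz for $\|\cdot\|_F$.*

*Proof.* (1) is the Powers-Størmer inequality [PS70]. (2) follows from $\|xy^\top\|_1=|x||y|$; for the second part take $y\sim\mathcal N(0,S)$ and $y'=\Pi y$. The last claim of (4) follows from Fischer's determinant inequality and $J\ge0$. The rest is obtained by differentiation, using for (5) the bound $\|Y(H+Y^\top Y)^{-1}\|\le\lambda^{-1/2}$ and its analogue for $z$. ∎

For symmetric $G,Q,S$ and diagonal $D$ we have $\operatorname{Tr}(G(Q\circ S))=\operatorname{Tr}(Q(G\circ S))$ and $Q\circ(DSD)=(DQD)\circ S$. If $M\succeq0$ and $\Delta_a$ is the diagonal matrix built on the $a$-th column of $M^{1/2}$, then
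$$M\circ S=\sum_a\Delta_aS\Delta_a,\qquad\sum_a\Delta_a^2=\operatorname{diag}(M).\tag{2.1}$$

### 2.2. Functions of Gaussian vectors

A locally Lipschitz function $F$ of a standard Gaussian vector satisfies the Poincaré inequalities [Pis86]
$$\|F-\mathbb EF\|_{L^p}\le C_p\big\||\nabla F|\big\|_{L^p},\qquad C_2=1.\tag{2.2}$$
A standard Gaussian matrix with dimensions $O(n)$ has spectral norm $O_*(\sqrt n)$.

**Lemma 2.2.** *Let $g_1,g_2$ be $\kappa$-Lipschitz, and let $(w_1,w_2)$ be centered Gaussian with variances $\sigma_1^2,\sigma_2^2>0$ and covariance $t$. Then $\Psi(t)=\operatorname{Cov}(g_1(w_1),g_2(w_2))$ is $\kappa^2$-Lipschitz, $\Psi(0)=0$, and*
$$|\Psi'(t)-\mathbb Eg_1'(w_1)\,\mathbb Eg_2'(w_2)|\le\kappa^2|t|/(\sigma_1\sigma_2).$$

*Proof.* Let $\alpha_{i,r}$ be the normalized Hermite coefficients of $g_i(\sigma_i\,\cdot)$. Mehler's formula gives $\Psi(t)=\sum_{r\ge1}\alpha_{1,r}\alpha_{2,r}(t/\sigma_1\sigma_2)^r$. We have $\alpha_{i,1}=\sigma_i\mathbb Eg_i'(w_i)$ and $\sum_rr\alpha_{i,r}^2\le\kappa^2\sigma_i^2$. Differentiate and apply the Cauchy-Schwarz inequality. ∎

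## 3. Splitting of the covariance matrices

### 3.1. Setting

Given data $X_0\in\mathbb R^{d_0\times n}$, we define for $1\le\ell\le L$
$$X_\ell=f_\ell\Big(W_\ell X_{\ell-1}/\sqrt{d_{\ell-1}}+\beta_\ell\,b_\ell\mathbf 1^\top\Big)\in\mathbb R^{d_\ell\times n},$$
where $f_\ell$ acts entry-wise. The Conjugate Kernels are $K_\ell=X_\ell^\top X_\ell/d_\ell$ for $0\le\ell\le L$.

**Assumptions 3.1.** The depth $L$ is fixed and, for a constant $\kappa\ge1$:

1. The entries of the matrices $W_\ell$ and of the vectors $b_\ell$ are independent standard Gaussian variables, and $0\le\beta_\ell\le\kappa$.
2. Each $f_\ell$ is $\kappa$-Lipschitz and $|f_\ell(0)|\le\kappa$.
3. $1/\kappa\le n/d_\ell\le\kappa$ for $1\le\ell\le L$.
4. $X_0$ is deterministic and $(K_0)_{jj}\le\kappa$ for all $j$.

Nothing is assumed about $d_0$. The variance of the weights is absorbed in $f_\ell$, and random data are covered by conditioning. The bias of a neuron is shared by all samples, whereas the bias matrices of [Cho23] have independent entries. An immediate induction gives $(K_\ell)_{jj}=O_*(1)$.

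### 3.2. Coherent and incoherent parts

A *splitting* is a pair of matrices $A_0,B_0\succeq0$ with diagonal entries at most $\kappa$, meant to satisfy $K_0\approx A_0+B_0$. We propagate it as follows. At layer $\ell$, take independent vectors
$$v\sim\mathcal N(0,A_{\ell-1}+\beta_\ell^2\mathbf 1\mathbf 1^\top),\qquad w\sim\mathcal N(0,B_{\ell-1}),$$
and define
$$\begin{aligned}
\bar f_\ell(v)&=\mathbb E_wf_\ell(v+w),&A_\ell&=\mathbb E_v\big[\bar f_\ell(v)\bar f_\ell(v)^\top\big],\\
D_\ell(v)&=\operatorname{diag}\big(\mathbb E_wf_\ell'(v+w)\big),&B_\ell&=\mathbb E_v\operatorname{Cov}_w\big(f_\ell(v+w)\big),\\
R_\ell(v)&=\operatorname{Cov}_w\big(f_\ell(v+w)\big)-D_\ell(v)B_{\ell-1}D_\ell(v).
\end{aligned}$$
We set $(D_\ell)_{jj}=0$ if $(B_{\ell-1})_{jj}=0$. Whenever $\mathbb E_v$ is applied to an object of layer $\ell$, the vector $v$ has the above law.

The sum $A_\ell+B_\ell$ is the infinite-width kernel built on $A_0+B_0$. The matrix $D_\ell(v)$ is the linear gain of a neuron with coherent input $v$, and $R_\ell(v)$ is the covariance of its non-linear remainder.

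Let $\tau(A)=\frac1n\sum_j\min(\lambda_j(A),\sqrt n)$. The quality of the splitting is measured by
$$\varepsilon=\frac1{\sqrt n}+\frac{\|K_0-A_0-B_0\|_1}n+\frac{\|B_0\|}n+\max_{1\le\ell\le L}\tau(A_\ell).\tag{3.1}$$

**Lemma 3.2.** *Uniformly in $v$, we have $R_\ell(v)\succeq0$, $\|D_\ell(v)\|\le\kappa$ and $\|R_\ell(v)\|+\|B_\ell\|\le C\varepsilon n$. The diagonal entries of $A_\ell,B_\ell,R_\ell(v)$ are at most $C$. In particular $\varepsilon\le C$.*

*Proof.* By Gaussian integration by parts, $R_\ell(v)=\operatorname{Cov}_w(f_\ell(v+w)-D_\ell(v)w)$. By (2.2), $\operatorname{Cov}_w(f_\ell(v+w))$ has norm at most $\kappa^2\|B_{\ell-1}\|$ and diagonal entries at most $\kappa^2(B_{\ell-1})_{jj}$. The bound on $A_\ell$ follows from $|f_\ell(x)|\le\kappa(1+|x|)$. ∎

### 3.3. Every data set has a good splitting

**Proposition 3.3.** *If $A_0$ has rank at most $k$, then $\tau(A_\ell)\le C(\log(k+2)/\log n)^{1/L}$ for all $\ell$. In particular, if $A_0$ consists of the top $\lceil\log n\rceil$ principal components of $K_0$ and $B_0=K_0-A_0$, then for $n\ge3$*
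$$\varepsilon\le C(\log\log n/\log n)^{1/L}.$$

*Proof.* Let $e_k(A)$ be $1/n$ times the sum of all but the $k$ largest eigenvalues of $A$. Then $\tau(A)\le e_k(A)+k/\sqrt n$. We claim that for all $k\ge0$ and $r\ge1$,
$$e_{(k+2)^r}(A_\ell)\le C\big(e_k(A_{\ell-1})+1/r\big).\tag{3.2}$$
Write $v=v'+v''$, where $v'$ is a linear function of $k+1$ standard Gaussian variables and $v''$ is independent of it, with $\mathbb E|v''|^2=ne_k(A_{\ell-1})$. Each coordinate of $\bar f_\ell(v')$ is a $C$-Lipschitz function of these variables. Its Hermite components of degree greater than $r$ therefore have total squared norm at most $C/r$. The components of degree at most $r$ form a random vector lying in a fixed subspace of dimension at most $\binom{k+1+r}r\le(k+2)^r$. Since $|\bar f_\ell(v)-\bar f_\ell(v')|\le\kappa|v''|$, this proves (3.2).

Iterating gives $\tau(A_\ell)\le C/r+(k+2)^{(r+1)^L}/\sqrt n$. Take for $r+1$ the integer part of $(\log n/(4\log(k+2)))^{1/L}$. If this makes $r<1$, the bound is trivial. For the last statement, note that $\|B_0\|\le\kappa n/\log n$. ∎

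## 4. The reduced network and its linearization

### 4.1. Setting

Let $Y_0=B_0^{1/2}$ and
$$Y_\ell=d_\ell^{-1/2}\big[f_\ell(V_\ell+\Xi_\ell Y_{\ell-1})-\bar f_\ell(V_\ell)\big],\qquad V_\ell=\Xi_\ell'\,(A_{\ell-1}+\beta_\ell^2\mathbf 1\mathbf 1^\top)^{1/2}.$$
Here $\Xi_\ell,\Xi'_\ell$ are independent standard Gaussian matrices with $d_\ell$ rows, and $\bar f_\ell$ acts row by row. We set $\tilde K_\ell=Y_\ell^\top Y_\ell$.

Fix a layer $\ell$, drop this index from $f,\bar f,D,R,d$, and write $\mathbb E'$ for the expectation given the previous layers. Conditionally, the rows of $\sqrt d\,Y_\ell$ are independent copies of
$$y=f(v+w)-\bar f(v),\qquad w\sim\mathcal N(0,\tilde K_{\ell-1}).$$
Let $\sigma_j^2=(B_{\ell-1})_{jj}$ and $\tilde\sigma_j^2=(\tilde K_{\ell-1})_{jj}$. Write $w_j=\tilde\sigma_j\zeta_j$, where $\zeta$ is conditionally Gaussian with unit variances. We correct the variances by setting
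$$\hat w_j=\sigma_j\zeta_j,\qquad\hat y=f(v+\hat w)-\bar f(v),\qquad\hat K=\mathbb E'[\hat w\hat w^\top].$$
Then
$$|y_j-\hat y_j|\le\kappa|\tilde\sigma_j-\sigma_j||\zeta_j|,\quad|\hat y_j|\le C(1+|\zeta_j|),\quad|(\hat K-\tilde K_{\ell-1})_{jk}|\le|\sigma_j\sigma_k-\tilde\sigma_j\tilde\sigma_k|.\tag{4.1}$$
Let $\Psi_{jk}$ be the function of Lemma 2.2 for $f(v_j+\cdot)$, $f(v_k+\cdot)$ and $\sigma_j,\sigma_k$, with $\Psi_{jk}=0$ if $\sigma_j\sigma_k=0$. By construction,
$$\mathbb E'[\hat y\mid v]=0,\quad\mathbb E'[\hat y_j\hat y_k\mid v]=\Psi_{jk}(\hat K_{jk}),\quad(R+DB_{\ell-1}D)_{jk}=\Psi_{jk}((B_{\ell-1})_{jk}).\tag{4.2}$$

### 4.2. Technicalities

**Lemma 4.1.** *Uniformly in $j,k$, both $(\tilde K_\ell-B_\ell)_{jk}$ and $(\tilde K_\ell)_{jj}^{1/2}-(B_\ell)_{jj}^{1/2}$ are $O_*(n^{-1/2})$. Consequently $\operatorname{Tr}\tilde K_\ell=O_*(n)$ and $\|\tilde K_\ell\|=O_*(\varepsilon n)$.*

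*Proof.* Both differences vanish for $\ell=0$. Assume the result for $\ell-1$. By (4.1), (4.2) and the Lipschitz property of $\Psi_{jk}$,
$$\mathbb E'[y_jy_k]=(B_\ell)_{jk}+O_*(n^{-1/2}).$$
The entry $(\tilde K_\ell)_{jk}$ is an average of $d$ conditionally independent copies of $y_jy_k=O_*(1)$. The Marcinkiewicz-Zygmund inequality gives the first estimate.

Next, $(\tilde K_\ell)_{jj}^{1/2}$ is the norm of a column of $Y_\ell$. Conditionally, it is a $C(1+\tilde\sigma_j)d^{-1/2}$-Lipschitz function of $2d$ standard Gaussian variables. By (2.2) it is within $O_*(n^{-1/2})$ of its conditional $L^2$ norm, which is $(\mathbb E'y_j^2)^{1/2}$. By (4.1), the latter differs from $(\mathbb E'\hat y_j^2)^{1/2}=(B_\ell)_{jj}^{1/2}$ by at most $\kappa|\tilde\sigma_j-\sigma_j|$.

Finally $\|\tilde K_\ell\|\le\|B_\ell\|+\|\tilde K_\ell-B_\ell\|_F$, and the last term is $O_*(\sqrt n)$. ∎

**Lemma 4.2.** *As functions of the standard Gaussian variables from which they are built, $Y_\ell$ and $X_\ell/\sqrt{d_\ell}$ have local Lipschitz constants $O_*(1)$ for the Frobenius norm.*

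*Proof.* For an infinitesimal variation $\partial$ of these variables,
$$\|\partial Y_\ell\|_F\le Cn^{-1/2}\Big(\sqrt n\,\|\partial\Xi_\ell'\|_F+\|Y_{\ell-1}\|\,\|\partial\Xi_\ell\|_F+\|\Xi_\ell\|\,\|\partial Y_{\ell-1}\|_F\Big).$$
Both $\|Y_{\ell-1}\|$ and $\|\Xi_\ell\|$ are $O_*(\sqrt n)$, so we conclude by induction. The same argument applies to $X_\ell$, since $\operatorname{Tr}K_{\ell-1}=O_*(n)$. The norm of $W_1$ plays no role because $\partial X_0=0$. ∎

### 4.3. Linearization of the conditional covariance

Define
$$\Sigma(v)=\mathbb E'[yy^\top\mid v],\qquad\Sigma_{\rm lin}(v)=R(v)+D(v)\tilde K_{\ell-1}D(v).$$
Since $\|S\|_F^2\le\|S\|\operatorname{Tr}S$ for $S\succeq0$, Lemmas 3.2 and 4.1 give, uniformly in $v$,
$$\|\Sigma_{\rm lin}(v)\|_F^2=O_*(\varepsilon n^2).\tag{4.3}$$

**Proposition 4.3.** *Uniformly in $v$, $\ \mathbb E\|\Sigma(v)-\Sigma_{\rm lin}(v)\|_1\le Cn\varepsilon^{1/6}$.*

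*Proof.* Write $B=B_{\ell-1}$. Both $|y-\hat y|$ and $|w-\hat w|$ are $O_*(1)$. By Lemma 2.1(2), we may replace $y$ by $\hat y$ and $\tilde K_{\ell-1}$ by $\hat K$ at a cost $C\sqrt n$. By (4.2), it remains to bound
$$Z=\Psi(\hat K)-\Psi(B)-D\hat KD+DBD,$$
where $\Psi$ acts entry-wise. Each of these four matrices is positive semi-definite, with diagonal entries at most $\kappa^2\sigma_j^2$. If $\Pi$ projects on the coordinates with $\sigma_j>\delta$, Lemma 2.1(2) gives $\|Z-\Pi Z\Pi\|_1\le Cn\delta$.

The entries of $E=\hat K-B$ are $O_*(n^{-1/2})$. On the range of $\Pi$, Lemma 2.2 gives
$$|Z_{jk}|\le\kappa^2\delta^{-2}|E_{jk}|\big(|B_{jk}|+|E_{jk}|\big).$$
Hence $\mathbb E\|\Pi Z\Pi\|_F^2\le C\delta^{-4}(\|B\|_F^2/n+1)\le C\delta^{-4}\varepsilon n$, and so $\mathbb E\|\Pi Z\Pi\|_1\le Cn\delta^{-2}\varepsilon^{1/2}$. Choose $\delta=\varepsilon^{1/6}$. ∎

### 4.4. Comparison with the original network

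**Proposition 4.4.** *The two networks can be coupled so that $\mathbb E\|K_\ell-A_\ell-\tilde K_\ell\|_1\le Cn\varepsilon^c$ for all $\ell$. For deterministic $H\succeq\lambda I$,*
$$\big|\mathbb E\log\det(H+K_L)-\mathbb E\log\det(H+\tilde K_L)\big|\le Cn\varepsilon^c.\tag{4.4}$$

*Proof.* The case $\ell=0$ is contained in (3.1). Suppose that the first $\ell-1$ layers are coupled. Conditionally on them, the rows of $X_\ell$ are independent copies of $f(u)$, where $u\sim\mathcal N(0,S)$ and $S=K_{\ell-1}+\beta_\ell^2\mathbf 1\mathbf 1^\top$. The vector $v+w$ has covariance $S'=A_{\ell-1}+\tilde K_{\ell-1}+\beta_\ell^2\mathbf 1\mathbf 1^\top$.

Independently for each row, write $v+w=S'^{1/2}g$ with $g$ standard Gaussian, and set $u=S^{1/2}g$. By Lemma 2.1(1), $\mathbb E|u-v-w|^2\le Cn\varepsilon^c$. By Lemma 2.1(2), $K_\ell$ is then within $Cn\varepsilon^{c/2}$, in expected trace norm, of
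$$\frac1d\sum_i(\bar f(v_i)+y_i)(\bar f(v_i)+y_i)^\top .$$

Let $\Pi$ be the spectral projection of $A_\ell$ on $(\sqrt n,\infty)$. Its rank is at most $C\sqrt n$, and $\mathbb E|(I-\Pi)\bar f(v)|^2\le\varepsilon n$. At a cost $Cn\varepsilon^{1/2}$, we may replace $\bar f(v_i)$ by $a_i=\Pi\bar f(v_i)$ and $A_\ell$ by $\Pi A_\ell\Pi$. It remains to bound the two matrices
$$\frac1d\sum_i\big(a_ia_i^\top-\mathbb E[a_ia_i^\top]\big),\qquad\frac1d\sum_ia_iy_i^\top.$$
Each is an average of conditionally independent matrices with Frobenius norm $O_*(n)$. The first is centered. The conditional mean of the second has Frobenius norm $O_*(\sqrt n)$, because $\mathbb E'[\hat y\mid v]=0$ and $|y-\hat y|=O_*(1)$. So both have expected Frobenius norm at most $C\sqrt n$. Their rank is at most $C\sqrt n$, so their expected trace norm is at most $Cn^{3/4}\le Cn\varepsilon^{1/2}$. This completes the induction.

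By Lemma 2.1(3), we may now replace $K_L$ by $A_L+\tilde K_L$ in (4.4). Removing $A_L$ changes the log-determinant by at most $\log\det(I+A_L/\lambda)\le C\sqrt n\log(n+1)+C\varepsilon n$. ∎

## 5. Variational formula for a single layer

For deterministic $H\succeq\lambda I$ and $M\succeq0$, let
$$F_\ell(H,M)=\mathbb E\log\det(H+M\circ\tilde K_\ell).$$
Only $M=\mathbf 1\mathbf 1^\top$ is needed at the last layer, but general $M$ appear as soon as one layer is removed.

A *control* is a measurable map $v\mapsto q(v)\in\mathbb R^{n\times n}$ with $0\prec q(v)\preceq I$. Given $M$, we write $Q(v)=M^{1/2}q(v)M^{1/2}$.

**Theorem 5.1.** *Uniformly over $H\succeq\lambda I$ and $M\succeq0$ with diagonal entries at most $\kappa^{2L}$,*
$$F_\ell(H,M)=\inf_q\Big\{F_{\ell-1}\big(H+\mathbb E_v[Q\circ R_\ell],\ \mathbb E_v[D_\ell QD_\ell]\big)+d_\ell\,\mathbb E_vJ(q)\Big\}+O(n\varepsilon^{1/6}).$$

The proof replaces the neurons one at a time by their averaged effect. Given deterministic controls $q_1,\dots,q_d$, set
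$$S_i=H+\frac1d\sum_{j\le i}M\circ y_jy_j^\top+\frac1d\sum_{j>i}\mathbb E_v[Q_j\circ\Sigma_{\rm lin}],\qquad0\le i\le d.$$
Let $G_i$ be the inverse of $S_i-\frac1dM\circ y_iy_i^\top$, and define
$$\mathcal T_i(S)=\frac1dM^{1/2}(G_i\circ S)M^{1/2},\qquad\bar T_i(v)=\mathbb E\big[\mathcal T_i(\Sigma_{\rm lin}(v))\big],$$
the expectation being taken at fixed $v$. The function $\bar T_i\succeq0$ is deterministic and depends only on the controls $q_j$ with $j>i$.

**Lemma 5.2.** *Uniformly in the controls,*
$$\mathbb E\log\det S_i-\mathbb E\log\det S_{i-1}=\mathbb E_v\big[\log\det(I+\bar T_i)-\operatorname{Tr}(q_i\bar T_i)\big]+O(\varepsilon^{1/6}).$$

*Proof.* We drop the index $i$ from $G,\mathcal T,\bar T,q,Q,y$. Note that $\|G\|\le1/\lambda$. Sylvester's identity gives
$$\log\det S_i-\log\det S_{i-1}=\log\det\big(I+\mathcal T(yy^\top)\big)-\log\det(I+Z),$$
where $Z=\frac1dG^{1/2}\mathbb E_v[Q\circ\Sigma_{\rm lin}]G^{1/2}\succeq0$. The entries of $Q$ are bounded, so $\mathbb E\|Z\|_F^2\le C\varepsilon$ by (4.3). By Lemma 2.1(3),
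$$\mathbb E\log\det(I+Z)=\mathbb E\operatorname{Tr}Z+O(\varepsilon)=\mathbb E_v\operatorname{Tr}(q\bar T)+O(\varepsilon).$$
In the other term we replace $\mathcal T(yy^\top)$ by $\bar T(v)$ in three steps, each justified by Lemma 2.1(3). With the matrices $\Delta_a$ of (2.1), we have $\mathcal T(S)_{ab}=\frac1d\operatorname{Tr}(\Delta_aG\Delta_bS)$.

*From $yy^\top$ to $\Sigma(v)$.* Condition on $v$, on the previous layers and on the rows $j<i$. Then $G$ is fixed and $\mathcal T(yy^\top)$ has mean $\mathcal T(\Sigma(v))$. By (2.2) in the variable $w$ and by (2.1), the sum of the conditional variances of its entries is at most the conditional mean of
$$Cn^{-2}\|\tilde K_{\ell-1}\|\sum_{a,b}|\Delta_aG\Delta_by|^2\le Cn^{-2}\|\tilde K_{\ell-1}\|\,|y|^2=O_*(\varepsilon).$$

*From $\Sigma(v)$ to $\Sigma_{\rm lin}(v)$.* For any vector $x$, the matrix $\mathcal T(xx^\top)$ is positive semi-definite with trace at most $C|x|^2/n$. By spectral decomposition, $\|\mathcal T(S)\|_1\le C\|S\|_1/n$ for all symmetric $S$. By Proposition 4.3, this step costs $C\varepsilon^{1/6}$.

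*From $\mathcal T(\Sigma_{\rm lin}(v))$ to its mean.* Fix $v$. We can write
$$G^{-1}=H'+M\circ(Y'^\top Y')+M'\circ(Y_{\ell-1}^\top Y_{\ell-1}),$$
where $Y'$ consists of the first $i-1$ rows of $Y_\ell$. The matrices $H'\succeq\lambda I$ and $M'\succeq0$ are deterministic, and $M'$ has bounded diagonal.

By (2.1), $G^{-1}=H'+\mathcal Y^\top\mathcal Y$, where $\mathcal Y$ stacks the matrices $Y'\Delta_a$ and their analogues for $(Y_{\ell-1},M')$. Again by (2.1), the map $(Y',Y_{\ell-1})\mapsto\mathcal Y$ is $C$-Lipschitz. By Lemmas 2.1(5) and 4.2, both $G$ and $Y_{\ell-1}$ have local Lipschitz constants at most $\Lambda=O_*(1)$. Differentiating with respect to all Gaussian variables,
$$|\nabla\mathcal T(\Sigma_{\rm lin})_{ab}|\le\frac{C\Lambda}n\Big(\|\Delta_b\Sigma_{\rm lin}\Delta_a\|_F+\|Y_{\ell-1}\|\,\|\Delta_aG\Delta_b\|_F\Big).$$
By (2.1), (4.3) and Lemma 4.1, the sum of the squares over $a,b$ is at most
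$$C\Lambda^2n^{-2}\big(\|\Sigma_{\rm lin}\|_F^2+n\|\tilde K_{\ell-1}\|\big)=O_*(\varepsilon).$$
Inequality (2.2) gives $\mathbb E\|\mathcal T(\Sigma_{\rm lin}(v))-\bar T(v)\|_F^2\le C\varepsilon$. ∎

*Proof of Theorem 5.1.* We have $S_d=H+M\circ\tilde K_\ell$. With $\bar q=\frac1d\sum_iq_i$, we also have
$$S_0=H+\mathbb E_v[\bar Q\circ R]+\mathbb E_v[D\bar QD]\circ\tilde K_{\ell-1}.$$
Sum Lemma 5.2 over $i$.

For the upper bound, take all $q_i$ equal to a given $q$. By Lemma 2.1(4), each main term is at most $\mathbb E_vJ(q)$.

For the lower bound, choose $q_d,q_{d-1},\dots,q_1$ in this order by the rule $q_i=(I+\bar T_i)^{-1}$. This is possible because $\bar T_i$ involves only the controls already chosen. The $i$-th main term then equals $\mathbb E_vJ(q_i)$, and $\sum_i\mathbb E_vJ(q_i)\ge d\,\mathbb E_vJ(\bar q)$ by convexity. ∎

## 6. Multi-layer neural network model

### 6.1. The variational problem and its equations

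From now on $q=(q_1,\dots,q_L)$ consists of one control per layer. Define backwards
$$M_L=\mathbf 1\mathbf 1^\top,\qquad Q_\ell(v)=M_\ell^{1/2}q_\ell(v)M_\ell^{1/2},\qquad M_{\ell-1}=\mathbb E_v[D_\ell Q_\ell D_\ell].$$
For $H\succ0$, let $\mathcal F(H)=\inf_q\Phi(H,q)$, where
$$\Phi(H,q)=\log\det\Big(H+M_0\circ B_0+\sum_{\ell=1}^L\mathbb E_v[Q_\ell\circ R_\ell]\Big)+\sum_{\ell=1}^Ld_\ell\,\mathbb E_vJ(q_\ell).\tag{6.1}$$

For $M,T\succeq0$ we write
$$[M;T]=(I+MT)^{-1}M=M^{1/2}(I+M^{1/2}TM^{1/2})^{-1}M^{1/2}.$$
This equals $(M^{-1}+T)^{-1}$ when $M$ is invertible. Hence it increases with $M$, decreases with $T$, and satisfies $[tM;T/t]=t[M;T]$.

**Proposition 6.1.** *The following system has a unique solution in positive semi-definite matrices:*
$$\begin{gathered}
\mathbf G=\Big(H+M_0\circ B_0+\sum_\ell\mathbb E_v[Q_\ell\circ R_\ell]\Big)^{-1},\\
P_0=\mathbf G\circ B_0,\qquad T_\ell(v)=\mathbf G\circ R_\ell(v)+D_\ell(v)P_{\ell-1}D_\ell(v),\qquad P_\ell=\mathbb E_v[T_\ell;M_\ell/d_\ell],\\
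M_L=\mathbf 1\mathbf 1^\top,\qquad Q_\ell(v)=[M_\ell;T_\ell(v)/d_\ell],\qquad M_{\ell-1}=\mathbb E_v[D_\ell Q_\ell D_\ell].
\end{gathered}\tag{6.2}$$
*The functional $\Phi(H,\cdot)$ has a unique minimizer up to null sets, namely $q_\ell=(I+M_\ell^{1/2}T_\ell M_\ell^{1/2}/d_\ell)^{-1}$.*

*Proof. Existence of a minimizer.* Allow $0\preceq q_\ell\preceq I$, with $J=+\infty$ on singular matrices. The controls then form a weakly compact subset of $L^2$. By backward induction on $\ell$, the first term of (6.1) is weakly continuous. The second is convex and lower semi-continuous, hence weakly lower semi-continuous.

*Every minimizer solves (6.2).* Fix a minimizer $q^*$, with its matrices $M_\ell^*,Q_\ell^*$. Use them to define $\mathbf G,P_\ell,T_\ell$ by the first two lines of (6.2). By concavity of $\log\det$, $q^*$ also minimizes
$$\operatorname{Tr}(M_0P_0)+\sum_\ell\mathbb E_v\big[\operatorname{Tr}(Q_\ell(\mathbf G\circ R_\ell))+d_\ell J(q_\ell)\big].$$
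Let $\mathcal V_\ell(M)$ be the infimum of the terms of index at most $\ell$ when the backward recursion starts from $M_\ell=M$. At $M=M_\ell^*$ it is attained by $q^*$. We prove by induction that
$$\mathcal V_\ell(M)\le\mathcal V_\ell(M_\ell^*)+\operatorname{Tr}(P_\ell(M-M_\ell^*))\qquad\text{for all }M\succeq0 .$$
This is an equality for $\ell=0$. Assume it for $\ell-1$, and put $c_0=\mathcal V_{\ell-1}(M_{\ell-1}^*)-\operatorname{Tr}(P_{\ell-1}M_{\ell-1}^*)$. By Lemma 2.1(4),
$$\mathcal V_\ell(M)\le c_0+\inf_q\mathbb E_v[\operatorname{Tr}(QT_\ell)+d_\ell J(q)]=c_0+d_\ell\,\mathbb E_v\log\det(I+MT_\ell/d_\ell).$$
On the other hand, $\mathcal V_\ell(M_\ell^*)=c_0+\mathbb E_v[\operatorname{Tr}(Q_\ell^*T_\ell)+d_\ell J(q_\ell^*)]$. So equality holds at $M_\ell^*$, and $q_\ell^*$ has the announced form. The right-hand side is concave in $M$ with gradient $P_\ell$ at $M_\ell^*$, which completes the induction.

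*Uniqueness.* We use a monotonicity and scaling argument of the type introduced in [Yat95]. Consider two solutions, the second one primed. Since $T_\ell(v)$ is bounded in $v$, $Q_\ell$ lies between two positive multiples of $M_\ell$, and likewise for $Q_\ell'$. By backward induction, there is a smallest $t\in[1,\infty)$ such that $\mathbf G\preceq t\mathbf G'$ and $M_\ell'\preceq tM_\ell$ for all $\ell$. A forward induction gives $T_\ell\preceq tT_\ell'$ and $P_\ell\preceq tP_\ell'$.

Suppose that $t>1$. If $M_\ell'\preceq sM_\ell$ for some $s<t$, then with $Z=M_\ell^{1/2}T_\ell M_\ell^{1/2}/d_\ell$,
$$Q_\ell'\preceq[sM_\ell;T_\ell/(td_\ell)]=M_\ell^{1/2}(s^{-1}+t^{-1}Z)^{-1}M_\ell^{1/2}\preceq s'Q_\ell$$
for some $s'<t$, because $Z$ is bounded. Hence $M'_{\ell-1}\preceq s'M_{\ell-1}$. Starting from $M_L'=M_L$, we find $s''\in[1,t)$ such that $M_\ell'\preceq s''M_\ell$ and $Q_\ell'\preceq s''Q_\ell$ for all $\ell$. Then $\mathbf G\preceq s''\mathbf G'$, which contradicts the minimality of $t$. So $t=1$, and by symmetry the solutions coincide. ∎

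### 6.2. Deterministic equivalent and consequences

**Theorem 6.2.** *Under Assumptions 3.1, the following statements hold for any splitting and any $p<\infty$.*

1. *For deterministic $H\succeq\lambda I$, with $\mathbf G$ given by (6.2),*
$$\frac1n\big\|\log\det(H+K_L)-\mathcal F(H)\big\|_{L^p}\le C\varepsilon^c,\qquad\frac1n\big\|\mathbb E(H+K_L)^{-1}-\mathbf G\big\|_1\le C\varepsilon^c .$$
2. *There is a unique measure $\Omega$ on $\mathbb R^+$, with positive semi-definite values and total mass $I$, whose transform $\mathbf G(z)=\int(t-z)^{-1}\Omega(dt)$ coincides at each $z=-\lambda<0$ with the solution for $H=\lambda I$. The probability measure $\chi=\frac1n\operatorname{Tr}\Omega$ has mean at most $C$, and*
$$\int\log(\lambda+t)\,\chi(dt)=\frac1n\mathcal F(\lambda I).$$
3. *For $z\in\mathbb C\setminus\mathbb R^+$ and deterministic $U$ with $\|U\|\le1$,*
$$\Big\|\frac1n\operatorname{Tr}\Big(U\big((K_L-z)^{-1}-\mathbf G(z)\big)\Big)\Big\|_{L^p}\le C\varepsilon^c .$$

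*Proof.* By Lemmas 2.1(5) and 4.2, the quantities $\frac1n\log\det(H+K_L)$ and $\frac1n\operatorname{Tr}(U(K_L-z)^{-1})$ have gradients $O_*(n^{-1/2})$ with respect to the weights and biases. By (2.2) their fluctuations are $O_*(n^{-1/2})$, so it suffices to study expectations.

(1) Apply Theorem 5.1 for $\ell=L,\dots,1$. This is allowed because $H$ only increases and the diagonal of $M_\ell$ is at most $\kappa^{2(L-\ell)}$. Since $F_0(H,M)=\log\det(H+M\circ B_0)$, we obtain with (4.4)
$$|\mathbb E\log\det(H+K_L)-\mathcal F(H)|\le Cn\varepsilon^c.\tag{6.3}$$
Let $U$ be symmetric with $\|U\|\le1$, let $0<t\le\lambda/2$, and let $q^*$ be the minimizer for $H$. Concavity and a second-order expansion give respectively
$$\mathcal F(H+tU)\le\Phi(H+tU,q^*)\le\mathcal F(H)+t\operatorname{Tr}(U\mathbf G),$$
$$\mathbb E\log\det(H+tU+K_L)\ge\mathbb E\log\det(H+K_L)+t\operatorname{Tr}\big(U\,\mathbb E(H+K_L)^{-1}\big)-Cnt^2 .$$
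Using (6.3) at $H$ and at $H+tU$,
$$\operatorname{Tr}\big(U(\mathbb E(H+K_L)^{-1}-\mathbf G)\big)\le Cn(t+\varepsilon^c/t).$$
Take $t$ of order $\varepsilon^{c/2}$, and then the supremum over $U$.

(2) We use an amplification, as is customary in operator-valued free probability. Keep $n$ fixed. Consider the network with $nk$ samples, widths $kd_\ell$, and input Gram matrix equal to the sum of
$$A_0^{(k)}=A_0\otimes\mathbf 1_k\mathbf 1_k^\top,\qquad B_0^{(k)}=B_0\otimes I_k .$$
It satisfies Assumptions 3.1 with the constant $2\kappa$. Its coherent inputs are $v\otimes\mathbf 1_k$, and its coefficients are $A_\ell\otimes\mathbf 1_k\mathbf 1_k^\top$, $B_\ell\otimes I_k$, $D_\ell\otimes I_k$ and $R_\ell\otimes I_k$. In particular $\varepsilon^{(k)}\to0$ as $k\to\infty$.

Let $V=I\otimes\mathbf 1_k/\sqrt k$. Given controls $q^{(k)}$ for the large network, set $q_\ell=V^\top q_\ell^{(k)}V$. By backward induction, $M_\ell^{(k)}=M_\ell\otimes\mathbf 1_k\mathbf 1_k^\top$ and $Q_\ell^{(k)}=Q_\ell\otimes\mathbf 1_k\mathbf 1_k^\top$. Lemma 2.1(4) gives
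$$\Phi^{(k)}(H\otimes I_k,q^{(k)})\ge k\,\Phi(H,q),$$
with equality for $q_\ell^{(k)}=Vq_\ell V^\top+I-VV^\top$. Therefore $\mathcal F^{(k)}(H\otimes I_k)=k\mathcal F(H)$ and $\mathbf G^{(k)}=\mathbf G\otimes I_k$.

Let $\Omega_k$ be the expectation of the normalized partial trace, over $\mathbb R^k$, of the spectral resolution of $K_L^{(k)}$. It has mass $I$, and $\int t\operatorname{Tr}\Omega_k(dt)\le Cn$. By (1), as $k\to\infty$,
$$\int\frac{\Omega_k(dt)}{\lambda+t}\to\mathbf G,\qquad\int\log(\lambda+t)\operatorname{Tr}\Omega_k(dt)\to\mathcal F(\lambda I).$$
The moment bound gives tightness and uniform integrability, so any limit point of $\Omega_k$ has the required properties. A Stieltjes transform is determined by its values on $(-\infty,0)$, which gives uniqueness.

(3) The function $\frac1n\operatorname{Tr}(U(\mathbb E(K_L-z)^{-1}-\mathbf G(z)))$ is analytic off $\mathbb R^+$ and bounded by $2/\operatorname{dist}(z,\mathbb R^+)$. By (1) it is at most $C\varepsilon^c$ on $[-2,-1]$. The two-constants theorem extends this bound to any fixed $z$, with a smaller exponent. ∎

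**Corollary 6.3.** *For any sequence of networks and data satisfying Assumptions 3.1, and any splittings with $\varepsilon\to0$, the Lévy distance between $\mu_{K_L}$ and $\chi$ tends to $0$ almost surely. Such splittings always exist.*

*Proof.* The fluctuation bound above and the Borel-Cantelli lemma show that the difference of the Stieltjes transforms tends to $0$ almost surely at all negative rationals. The measures $\chi$ are tight, so we conclude along subsequences. The last claim is Proposition 3.3. ∎

## 7. Application to samples of equal norm

**Assumptions 7.1.** In addition to Assumptions 3.1, $f_\ell$ and $\beta_\ell$ do not depend on $n$, and $\max_j|(K_0)_{jj}-\sigma_0^2|\to0$ for some $\sigma_0>0$. The correlation matrix $\Gamma$ associated with $K_0$ satisfies $\|\Gamma\|=o(n)$.

We take $A_0=0$ and $B_0=\sigma_0^2\Gamma$. By induction, $A_\ell=\alpha_\ell\mathbf 1\mathbf 1^\top$ and $B_\ell$ has a constant diagonal, denoted from now on by $\sigma_\ell^2$. By Lemma 2.1(2), $\varepsilon\to0$. If the norms are exactly equal, then $\varepsilon\le C(n^{-1/2}+\|\Gamma\|/n)$.

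The coherent input of layer $\ell$ is $v=\xi\mathbf 1$ with $\xi\sim\mathcal N(0,\alpha_{\ell-1}+\beta_\ell^2)$. We have $D_\ell=\delta_\ell(\xi)I$, and $R_\ell$ has constant diagonal $\rho_\ell(\xi)$, where
$$\delta_\ell(\xi)=\mathbb E_{\mathcal N}f_\ell'(\xi+\sigma_{\ell-1}\mathcal N),\qquad\rho_\ell(\xi)=\operatorname{Var}_{\mathcal N}f_\ell(\xi+\sigma_{\ell-1}\mathcal N)-\sigma_{\ell-1}^2\delta_\ell(\xi)^2 .$$
With $\mathfrak a_\ell=\mathbb E\rho_\ell$ and $\mathfrak b_\ell=\mathbb E\delta_\ell^2$, we have $\sigma_\ell^2=\mathfrak a_\ell+\mathfrak b_\ell\sigma_{\ell-1}^2$.

**Proposition 7.2.** *For scalar controls $q_\ell(\xi)\in(0,1]$, let $m_L=1$ and $m_{\ell-1}=m_\ell\,\mathbb E[q_\ell\delta_\ell^2]$. Under Assumptions 7.1,*
$$\mathcal F(\lambda I)=\min_q\Big\{\log\det\Big(\lambda+m_0B_0+\sum_\ell m_\ell\mathbb E[q_\ell R_\ell]\Big)+\sum_\ell d_\ell\,\mathbb EJ(q_\ell)\Big\}.\tag{7.1}$$
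*At the minimum, $\mathbf G$ is the inverse of the matrix in (7.1) and, with $p_0=\operatorname{Tr}(\mathbf GB_0)$,*
$$t_\ell=\operatorname{Tr}(\mathbf GR_\ell)+\delta_\ell^2p_{\ell-1},\qquad q_\ell=\frac1{1+m_\ell t_\ell/d_\ell},\qquad p_\ell=\mathbb E[q_\ell t_\ell].\tag{7.2}$$

*Proof.* By backward induction $M_\ell=m_\ell\mathbf 1\mathbf 1^\top$, and a matrix control acts only through $\mathbf 1^\top q\mathbf 1/n$. Lemma 2.1(4) gives (7.1). The equations are (6.2) with $t_\ell=\mathbf 1^\top T_\ell\mathbf 1$ and $p_\ell=\mathbf 1^\top P_\ell\mathbf 1$. ∎

For centered activations without bias, $\xi=0$ and $R_\ell=B_\ell-\mathfrak b_\ell B_{\ell-1}$. Then $\mathbf G$ is the resolvent of a linear combination of the infinite-width kernels of all layers. This covers, for instance, random points on a sphere in every regime $n\asymp d_0^{\,k}$.

**Corollary 7.3.** *Suppose also that $\sum_{j\ne k}\Gamma_{jk}^4=o(n)$, that $\mu_{K_0}\to\chi_0$ weakly, and that $n/d_\ell\to\gamma_\ell$. Then $\mu_{K_L}$ converges almost surely to the probability measure $\mu$ characterized by*
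$$\int\log(\lambda+x)\,\mu(dx)=\inf_q\Big\{\int\log\Big(\lambda+m_0x+\sum_\ell m_\ell\mathbb E[q_\ell\rho_\ell]\Big)\chi_0(dx)+\sum_\ell\frac{\mathbb EJ(q_\ell)}{\gamma_\ell}\Big\}.\tag{7.3}$$
*The infimum over constant controls is $\int\log(\lambda+x)\,\chi_L(dx)$, with $\chi_L$ given by (1.1). For centered activations without bias, $\mu=\chi_L$. For ReLU activations and $L\ge2$, $\mu\ne\chi_L$.*

*Proof.* For $j\ne k$, Lemma 2.2 gives $|(B_\ell)_{jk}|=O(|\Gamma_{jk}|)$ and $|(R_\ell)_{jk}|=O(\Gamma_{jk}^2)$. Hence $\|R_\ell-\rho_\ell I\|_1=o(n)$ uniformly in $\xi$. The first term of (7.1), divided by $n$, therefore converges uniformly in the controls. The costs $\mathbb EJ(q_\ell)$ of near-minimizers are bounded, so $\frac1n\mathcal F(\lambda I)$ converges to (7.3). Theorem 6.2(2) and Corollary 6.3 give the first claim.

The classical formula for the Shannon transform [TV04] reads, for $h>0$ and $m\ge0$,
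$$\int\log(h+mx)\,(\mathrm{MP}(\gamma)\boxtimes\nu)(dx)=\min_{0<q\le1}\Big\{\int\log(h+mqx)\,\nu(dx)+\frac{J(q)}\gamma\Big\}.$$
Applying it $L$ times identifies the infimum over constant controls. In the centered case $\xi=0$, so every control is constant.

For ReLU, suppose that a constant control minimizes (7.3), and vary $q_L$ alone. The first term is a concave function of $\mathbb E[q_L\rho_L]$ and $\mathbb E[q_L\delta_L^2]$, with partial derivatives $g_1>0$ and $g_2\ge0$. Hence
$$q_L=\big(1+\gamma_L(g_1\rho_L+g_2\delta_L^2)\big)^{-1}\quad\text{almost surely}.$$
The function $g_1\rho_L+g_2\delta_L^2$ is positive and tends to $0$ as $\xi\to-\infty$. Since $\alpha_{L-1}>0$, the variable $\xi$ is non-degenerate. So $q_L$ is not constant, a contradiction. ∎

The centered case recovers the limit law of [FW20]. For $L=1$ with a bias, the equations (7.2) have the form found in [ALP22].

## 8. Application to very deep networks

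### 8.1. Setting

We now use the same $f$, $\beta<1$ and $d$ at every layer, with $n/d\to\gamma$. For standard Gaussian variables $\mathcal N,\mathcal N'$ with correlation $x$, let $\varphi(x)=\beta^2+\mathbb E[f(\mathcal N)f(\mathcal N')]$. This is a power series with non-negative coefficients.

**Assumptions 8.1.**

1. The network is at the edge of chaos: $\beta^2+\mathbb Ef(\mathcal N)^2=1$ and $\mathbb Ef'(\mathcal N)^2=1$.
2. $1-\varphi'(1-s)\sim as^\alpha$ as $s\downarrow0$, for some $a>0$ and $\alpha\in(0,1]$.
3. Assumptions 7.1 hold for each fixed $L$ with $\sigma_0^2=1-\beta^2$, and $\max_{j\ne k}|\Gamma_{jk}|\le n^{-\eta}$ for some $\eta>0$.

The activation $f(x)=\sqrt2\max(x,0)$ with $\beta=0$ satisfies (1) and (2) with $\alpha=1/2$, since $\varphi'(x)=1-\arccos(x)/\pi$. Given (1), condition (2) holds with $\alpha=1$ whenever $f'$ is Lipschitz and non-constant.

Set $\hat\gamma=\gamma\,\mathbb Ef'(\mathcal N)^4$. For $s>0$, let $\theta\in(0,\pi/2)$ solve $\cos\theta=\theta\sqrt{2s}$, and put
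$$\mathcal I(s)=4\theta\tan\theta-2\theta^2 .$$

### 8.2. A universal power law

**Theorem 8.2.** *There is a unique non-increasing right-continuous function $N\ge0$ on $(0,\infty)$ such that $\int_0^\infty\frac{N(x)}{s+x}\,dx=\mathcal I(s)$ for all $s>0$. Under Assumptions 8.1, at each continuity point $x$ of $N$, almost surely*
$$\lim_{L\to\infty}\limsup_{n\to\infty}\Big|\frac{\hat\gamma L}n\,\#\big\{j:\lambda_j(K_L)>\hat\gamma L\sigma_L^2\,x\big\}-N(x)\Big|=0 .$$
*Moreover $N(x)\sim\dfrac{2\sqrt2}{\pi\sqrt x}$ as $x\downarrow0$.*

In this iterated limit, when $k$ is a large multiple of $n/L$, the $k$-th largest eigenvalue thus satisfies
$$\lambda_k\approx\frac{8\sigma_L^2}{\pi^2\hat\gamma L}\Big(\frac nk\Big)^2 .$$
By contrast, Step 3 below shows that the bulk of the infinite-width kernel concentrates at the single value $\sigma_L^2$.

In the rest of this section, constants do not depend on $L$, and $o(1)$ refers to the limit $n\to\infty$ followed by $L\to\infty$.

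**Proposition 8.3.** *Fix $s>0$ and let $\lambda=\hat\gamma L\sigma_L^2s$. Then $\hat\gamma L\big(\frac1n\mathcal F(\lambda I)-\log\lambda\big)=\mathcal I(s)+o(1)$.*

*Proof. Step 1: the scalar recursion.* At layer $\ell$, the variable $\xi$ has variance $1-\sigma_{\ell-1}^2$. With $u(t)=1-\varphi(1-t)$,
$$\sigma_\ell^2=u(\sigma_{\ell-1}^2),\qquad\mathfrak b_\ell=\varphi'(1-\sigma_{\ell-1}^2).$$
The function $u$ is concave and satisfies $u(1)t\le u(t)<t$ on $(0,1]$, with $u(1)>0$. Also $u(t)=t-\frac{a+o(1)}{1+\alpha}t^{1+\alpha}$ as $t\downarrow0$, so that $u(t)^{-\alpha}-t^{-\alpha}\to\frac{\alpha a}{1+\alpha}$. For every starting point $t\in(0,1]$, it follows that
$$u^{\circ\ell}(t)^\alpha\sim\frac{1+\alpha}{\alpha a\,\ell}\qquad(\ell\to\infty).\tag{8.1}$$

Let $\omega_\ell=\sigma_L^{-2}\sigma_\ell^2\prod_{k>\ell}\mathfrak b_k$. This sequence increases to $\omega_L=1$, with increments $\omega_\ell-\omega_{\ell-1}=\sigma_L^{-2}\mathfrak a_\ell\prod_{k>\ell}\mathfrak b_k$. By (8.1),
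$$\frac{\omega_{\ell-1}}{\omega_\ell}=\frac{\mathfrak b_\ell\sigma_{\ell-1}^2}{\sigma_\ell^2}=1-\frac{1+o(1)}\ell\qquad(\ell\to\infty).$$
Hence $\omega_{\lfloor tL\rfloor}\to t$ for $t\in(0,1]$. With $\omega_{-1}=0$, the measure giving mass $\omega_\ell-\omega_{\ell-1}$ to the point $\ell/L$ therefore converges to the uniform law on $[0,1]$.

We may realize $\delta_\ell(\xi)$ as the conditional expectation of $f'$, evaluated at a Brownian motion at time $1$, given the path up to time $1-\sigma_{\ell-1}^2$. By martingale convergence, $\mathfrak b_\ell\to1$ and $\mathbb E\delta_\ell^4\to\hat\gamma/\gamma$.

*Step 2: the optimal controls are close to $1$.* By induction in (7.2), $p_\ell\le n\sigma_\ell^2/\lambda$ and $t_\ell\le n\kappa^2\sigma_{\ell-1}^2/\lambda$. Also $m_\ell\le\prod_{k>\ell}\mathfrak b_k\le\sigma_L^2/\sigma_\ell^2$. Thus $m_\ell t_\ell/d=O(1/L)$. For a large constant $C_0$ depending on $s$, we may restrict (7.1) to controls
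$$q_\ell=1-\phi_\ell(\xi)/L,\qquad0\le\phi_\ell\le C_0 .$$
The estimates below are uniform over this class.

*Step 3: the log-determinant is a trace.* Entry-wise,
$$B_L=\varphi^{\circ L}(\beta^2+\sigma_0^2\Gamma)-\varphi^{\circ L}(\beta^2)=\sigma_L^2\sum_{r\ge1}\pi_r\Gamma^{\circ r},$$
where $\pi_r\ge0$ and $\sum_r\pi_r=1$. By (8.1),
$$\sum_r\pi_r2^{-r}=1-\frac{u^{\circ L}(\sigma_0^2/2)}{u^{\circ L}(\sigma_0^2)}\to0,$$
so each $\pi_r$ tends to $0$. We have $\|\Gamma^{\circ r}-I\|_1\le2n$ for all $r$, and $\|\Gamma^{\circ r}-I\|_1\le\sqrt n$ for $r\ge1/\eta$. Therefore $\frac1n\|\sigma_L^{-2}B_L-I\|_1=o(1)$.

Write the matrix in (7.1) as $\lambda(I+Z)$. Then $0\preceq Z\preceq B_L/\lambda$, the upper bound corresponding to $q_\ell\equiv1$. The function $h(x)=x-\log(1+x)$ is increasing and $1$-Lipschitz on $\mathbb R^+$, so
$$0\le\frac{\hat\gamma L}n\operatorname{Tr}h(Z)\le\hat\gamma L\,h\Big(\frac1{\hat\gamma Ls}\Big)+\frac1{sn}\|\sigma_L^{-2}B_L-I\|_1=o(1).$$
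We may thus replace $\log\det(I+Z)$ by $\operatorname{Tr}Z$.

*Step 4: the continuum limit.* Let $\bar\phi_\ell=\mathbb E[\phi_\ell\delta_\ell^2]/\mathfrak b_\ell$, with $\bar\phi_\ell=0$ if $\mathfrak b_\ell=0$. Let $\psi$ be the continuous function with $\psi(1)=0$ and slope $-\bar\phi_\ell$ on $[\frac{\ell-1}L,\frac\ell L]$. Then
$$m_\ell=\prod_{k>\ell}\mathfrak b_k\Big(1-\frac{\bar\phi_k}L\Big)=\big(1+O(1/L)\big)\,e^{-\psi(\ell/L)}\prod_{k>\ell}\mathfrak b_k .$$
Since $\psi$ is $C_0$-Lipschitz, Step 1 gives
$$\frac{\hat\gamma L}n\operatorname{Tr}Z=\frac1s\sum_{\ell=0}^L(\omega_\ell-\omega_{\ell-1})e^{-\psi(\ell/L)}+o(1)=\frac1s\int_0^1e^{-\psi}+o(1).$$
The Cauchy-Schwarz inequality gives $\mathbb E\phi_\ell^2\ge\bar\phi_\ell^2\mathfrak b_\ell^2/\mathbb E\delta_\ell^4$. Therefore
$$\frac{\hat\gamma Ld}n\sum_\ell\mathbb EJ(q_\ell)=\frac{\hat\gamma}{2\gamma L}\sum_\ell\mathbb E\phi_\ell^2+o(1)\ge\frac12\int_0^1\psi'^2+o(1).$$
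Equality holds up to $o(1)$ if $\phi_1=0$ and $\phi_\ell=\bar\phi_\ell\mathfrak b_\ell\delta_\ell^2/\mathbb E\delta_\ell^4$ for $\ell\ge2$. Since $\mathfrak b_\ell\ge\mathfrak b_2>0$, any bounded non-negative sequence $(\bar\phi_\ell)_{\ell\ge2}$ is realized in this way when $C_0$ is large.

*Step 5: solution of the limit problem.* It remains to minimize the convex functional
$$\int_0^1\Big(\frac{e^{-\psi}}s+\frac{\psi'^2}2\Big)\qquad\text{subject to }\psi(1)=0 .$$
Its optimality conditions are $\psi''=-e^{-\psi}/s$ and $\psi'(0)=0$. They are satisfied by
$$\psi(t)=2\log\frac{\cos\theta t}{\cos\theta},$$
because $2\theta^2s=\cos^2\theta$. The function $-\psi'=2\theta\tan\theta t$ is continuous and non-negative, so the controls of Step 4 approach this minimum. Its value is $2\theta\tan\theta+2\theta(\tan\theta-\theta)=\mathcal I(s)$. ∎

*Proof of Theorem 8.2.* We first record a continuity property. Let $N_k\ge0$ be non-increasing functions whose transforms $\mathcal I_k(s)=\int_0^\infty\frac{N_k(x)}{s+x}dx$ converge pointwise to a function $\mathcal I_\infty$. Assume that $s\,\mathcal I_\infty(s)\to0$ at $0$ and $\mathcal I_\infty(s)\to0$ at infinity. We have
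$$N_k(x)\log2\le\mathcal I_k(x),\qquad\int_0^xN_k\le2x\,\mathcal I_k(x),\qquad\int_x^\infty\frac{N_k(t)}t\,dt\le2\,\mathcal I_k(x).$$
By Helly's theorem and these bounds, limit points of $N_k$ exist and have transform $\mathcal I_\infty$. The Stieltjes transform is injective. So the limit is unique, and $N_k$ converges to it at its continuity points.

Let $N_{n,L}(x)$ be the rescaled counting function in the statement. With $\lambda=\hat\gamma L\sigma_L^2s$, Fubini's theorem gives
$$\int_0^\infty\frac{N_{n,L}(x)}{s+x}\,dx=\frac{\hat\gamma L}n\log\det(I+K_L/\lambda).$$
By Proposition 8.3, (6.3) and the fluctuation bound in the proof of Theorem 6.2, this equals $\mathcal I(s)+o(1)$ almost surely, simultaneously for all rational $s>0$. Along any sequence $L_k\to\infty$, with $n_k$ large enough, the transforms therefore converge to $\mathcal I$ at rational points, and by monotonicity everywhere.

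Since $\theta\tan\theta=\sin\theta/\sqrt{2s}$, we have $\mathcal I(s)\sim2\sqrt2\,s^{-1/2}$ at $0$ and $\mathcal I(s)\to0$ at infinity. The continuity property gives the existence and uniqueness of $N$, and the announced convergence.

Finally, $x\mapsto\sqrt h\,N(hx)$ has transform $\sqrt h\,\mathcal I(hs)$, which tends to $2\sqrt2\,s^{-1/2}$ as $h\downarrow0$. This is the transform of $\frac{2\sqrt2}\pi x^{-1/2}$. A second use of the continuity property, at $x=1$, gives the behavior of $N$ at $0$. ∎

**Remark 8.4.** The asymptotics (8.1) are known for ReLU and for smooth activations [HDR19]. The function $\varphi$ generates a critical branching process [LT22]. In that language, the uniform law in Step 1 is the law of the time of the most recent common ancestor [Zub75]. It does not depend on $\alpha$, which is why ReLU and smooth activations share the same function $N$.
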